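\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\adi}{\textsc{ADI}}
\newcommand{\Copt}{C_{\mathrm{opt}}}

\begin{document}

\title{Optimal Average Disk-Inspection via the Cauchy--Schwarz Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Disk-Inspection problem, an agent leaves the center of a unit disk and must see every perimeter point from outside. Georgiou~\cite{georgiou} found that the least average inspection time is $3.549259\ldots$. His proof passes from a discrete optics problem to a continuum limit, and then relies on numerical searches over convex programs and over solutions of an ODE system.

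We give a short direct proof. The Cauchy--Schwarz inequality bounds the cost from below by a function of the deployment angle, expressed through the solution of $y'^2+y^2=m^2$. One differentiation locates the minimum, and the case of equality gives an optimal trajectory that stays clear of the disk after deployment. We also prove the reduction to trajectories that sweep the perimeter in order, which the earlier proof takes as given. The only numerical step is the evaluation of the resulting formula. It is certified by four polynomials printed in the paper, and places the optimum between $3.5492596$ and $3.5492597$.

\vspace{0.5cm}
\noindent\textit{Keywords:} Inspection, Disk, Average-Case Performance, Calibration
\end{abstract}

\section{Introduction}

A ship in fog lies at distance one from a straight shore whose direction is uniformly random. Which course minimizes the expected distance to land? The possible shores are the tangents of a unit disk, and reaching a tangent amounts to seeing its point of contact from outside the disk. The question is therefore also known as \emph{Average-Case Disk-Inspection}.

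Georgiou~\cite{georgiou} answered it in three stages. He applied Snell's law to a discretized problem and derived an ODE system in the limit. He then restricted the initial direction of travel by solving a thousand convex programs, each with about a thousand variables. Finally, he sampled thousands of solutions of the ODE system, to check that they avoid the disk and to find the cheapest one.

In this work we replace these stages by one inequality. The cost of a trajectory is its length, weighted by the measure $m$ of the directions not yet inspected. We construct a vector $P(m)$ of length $m$ whose derivative is normal to the tangent line currently being reached. Projecting the velocity onto $P$ can only lower the weighted length, and the projected length depends on a single angle. Optimizing this angle and showing that the optimal curve avoids the disk then take a few lines each.

\subsection{Related Work}

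The problem goes back to Bellman~\cite{bellman}; see~\cite{finchwetzel} for a survey. The worst-case optimum is due to Isbell~\cite{isbell}, with a complete proof by Joris~\cite{joris}. Gluss~\cite{gluss} proposed heuristics for the average case and conjectured that an optimal trajectory touches the disk. Conley and Georgiou~\cite{conley} obtained the upper bound $3.5509015$ by nonlinear programming. The optimal value, the optimal curve with its differential equations, and the refutation of Gluss's conjecture are due to Georgiou~\cite{georgiou}, whose proof is the only earlier one we know of. The cost of the initial straight segment appears in~\cite{gluss,conley}, and the bound we use for inspecting short arcs is a form of the worst-case bound in~\cite{conley}.

Two of our tools have been used for neighboring problems. The first is the unfolding of the polar angle, which Ghomi and Wenk~\cite{ghomiwenk} applied to sphere inspection. For shorelines at unknown distance, Temerev~\cite{temerev} combined it with polygonal approximation and the Kneser--Poulsen inequality on the line. The first two steps of Lemma~\ref{lem:unfold} are that argument. Treeby and Wang~\cite{treebywang} used Kneser--Poulsen in a similar way for the expected escape time from a ball. The second tool is the classical method of calibrations. Temerev and Doria~\cite{temerevdoria} applied it to a worst-case forest problem, with weighted support constraints whose tail sums stay in the unit disk. In our setting the tail sums have length equal to the uninspected measure. We use no result of these papers without proving it.

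\section{The Inspection Problem and New Contributions}

We first state the problem and its optimal cost, and then the exact formula behind that number.

\subsection{Problem Definition and the Main Result}

Write $u_\phi=(\cos\phi,\sin\phi)$ and $v_\phi=(-\sin\phi,\cos\phi)$. The segment from a point $X$ to $u_\phi$ misses the open unit disk exactly when $X\cdot u_\phi\ge1$. In that case we say that $X$ \emph{inspects} the direction $\phi$.

\begin{definition}[Inspective Trajectory]
An \emph{inspective trajectory} is a $1$-Lipschitz map $\gamma:[0,L]\to\reals^2$ that starts at the origin $O$ and inspects every direction. Equivalently, its convex hull contains the unit disk. We write $T(\phi)$ for the first time at which $\phi$ is inspected, and $U(t)$ for the measure of $\{\phi\in[0,2\pi]:T(\phi)>t\}$.
\end{definition}

This includes the piecewise differentiable curves of~\cite{georgiou}, traversed at unit speed. Our optimal trajectory is such a curve, so the two models have the same optimum.

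\begin{problem}[Average-Case Disk-Inspection -- \adi]
Determine the infimum $\Copt$ of $J(\gamma)/2\pi$ over all inspective trajectories, where
\[
J(\gamma)=\int_0^{2\pi}T(\phi)\dd\phi=\int_0^L U(t)\dd t .
\]
\end{problem}

\begin{theorem}\label{thm:main}
The optimum of \adi\ is attained, and $3.5492596<\Copt<3.5492597$.
\end{theorem}

This gives the value $\Copt=3.549259\ldots$ of~\cite{georgiou}, with error below $10^{-7}$. The main theorem there is printed as $|\Copt-3.549259|<10^{-7}$. Taken literally, that inequality is false, and it also conflicts with the value $3.54925958\ldots$ computed in its proof. The constant is a truncation to six decimals. By Theorem~\ref{thm:main}, the inequality holds with $3.5492596$ in its place.

\subsection{New Technical Contributions}\label{sec:technical}

The proof uses one special function, whose basic properties are checked in Appendix~\ref{app:ode}.

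\begin{lemma}\label{lem:ode}
The problem $y'=\sqrt{m^2-y^2}$, $y(0)=0$, has a unique solution $y(m)$ on $[0,2\pi]$. For $m>0$ it is smooth, and we may write
\[
y=m\cos\psi,\qquad y'=m\sin\psi,\qquad 0<\psi<\pi/2 .
\]
Moreover $\psi(m)\to\pi/2$ as $m\to0$, and
\begin{equation}\label{eq:psi}
y+y''=\frac1{\sin\psi},\qquad \psi'=-1+\frac{\cot\psi}{m}.
\end{equation}
\end{lemma}

For $\theta\in[0,\pi/2)$ we always write $M=2\pi-2\theta$ and $A=(1,\tan\theta)$. Define
\begin{align}
F(\theta)&=2\int_0^\theta\min\{\sec x,2\}\dd x+M\sec\theta+y(M)\tan\theta+\int_0^M y(m)\dd m,\label{eq:F}\\
g(\theta)&=3\theta-\frac\pi2-\psi(M).\notag
\end{align}

\begin{theorem}[Exact Formula]\label{thm:formula}
The function $g$ has a unique zero $\theta^*$, which lies in $(0,\pi/3)$, and
\[
\Copt=\frac{F(\theta^*)}{2\pi}.
\]
The optimum is attained by the segment from $O$ to $(1,\tan\theta^*)$, followed by a $C^1$ curve that is disjoint from the closed unit disk.
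\end{theorem}

Section~\ref{sec:reduction} reduces the problem to trajectories that, after an initial phase, inspect the remaining directions in order. In~\cite{georgiou} a restriction of this kind is adopted by reference to the analyses of Isbell and Gluss. The counterpart of the proof given there is our Sections~\ref{sec:lower} and~\ref{sec:optimum}, which contain the lower bound, the matching trajectory and the evaluation of its cost.

\section{Reduction to Sweeps}\label{sec:reduction}

Consider a path from $O$ in polar form $r(t)u_{\omega(t)}$, with $\omega$ continuous and real-valued. When $r(t)\ge1$, define its \emph{window} by
\[
W(t)=[\omega(t)-\alpha(t),\,\omega(t)+\alpha(t)]\subset\reals,\qquad \alpha(t)=\arccos\frac1{r(t)} .
\]
When $r(t)<1$ the window is empty. Modulo $2\pi$, the window is the set of directions inspected from the current position. Put $Z(t)=\bigcup_{s\le t}W(s)$.

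An \emph{outing} is a connected component of $\{t:r(t)\ge1\}$. During an outing the window starts as a point and moves continuously. Hence, if there are finitely many outings, $Z(t)$ is a finite union of compact intervals and its measure $|Z(t)|$ is continuous in $t$. A new component of $Z(t)$ can appear only at the start of an outing.

\subsection{Unfolding the Polar Angle}

\begin{definition}[Ordered Trajectory]
An inspective trajectory is \emph{ordered} if it has a polar form with $\omega$ nondecreasing, finitely many outings, and $Z(L)=[0,2\pi]$.
\end{definition}

\begin{lemma}\label{lem:unfold}
The infimum of $J$ over ordered trajectories equals $2\pi\Copt$.
\end{lemma}

\begin{proof}
\emph{Step 1: polygons.} Fix an inspective trajectory $\gamma$, extended as a constant after time $L$, and a small $h>0$. Consider the polygon with vertices $\gamma(jh)$. For each $\phi$, the vertex with $j=\lfloor T(\phi)/h\rfloor$ has inner product at least $1-h$ with $u_\phi$. Move each vertex other than the first by at most $h^2$, so that the polygon never returns to $O$, and dilate by $1/(1-2h)$. The result is inspective, with inspection times at most $\frac{1+2h}{1-2h}T(\phi)$. We may therefore assume that $\gamma=r\,u_\vartheta$ is such a polygon. It has finitely many outings, and $\vartheta$ is Lipschitz.

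\emph{Step 2: unfolding.} Let $\omega(t)=\int_0^t|\vartheta'|$, and form $W$ and $Z$ from $r$ and $\omega$. If $W(s)$ and $W(s')$ lie in the same component $[c,d]$ of $Z(t)$, then
\[
\big(\vartheta(s)+\alpha(s)\big)-\big(\vartheta(s')-\alpha(s')\big)
\le|\omega(s)-\omega(s')|+\alpha(s)+\alpha(s')\le d-c .
\]
So the directions inspected by $\gamma$ at all such times lie in an arc of length at most $d-c$. Summing over components gives $2\pi-U(t)\le|Z(t)|$, where $U$ refers to $\gamma$. In particular there is a first time $t_1$ with $|Z(t_1)|=2\pi$.

\emph{Step 3: closing up.} The map $\kappa(x)=|Z(t_1)\cap(-\infty,x]|$ is nondecreasing and $1$-Lipschitz. It translates the components of $Z(t_1)$ so that they tile $[0,2\pi]$. Thus the path $r\,u_{\kappa(\omega)}$ on $[0,t_1]$ has speed at most one and windows $\kappa(W(t))$, so it is ordered. Its uninspected measure at time $t$ is $2\pi-|Z(t)|\le U(t)$, so its cost is at most $J(\gamma)$.
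\end{proof}

\subsection{Removing Gaps}

For an ordered trajectory, let $t_0$ be the first time with $0\in W(t_0)$. Then $W(t_0)=[0,2\theta]$ for some $\theta\in[0,\pi/2)$, which we call the \emph{deployment angle}, and $\gamma(t_0)=A$. Every earlier window has center at most $\theta$ and left endpoint at least $0$. Hence $Z(t_0)=[0,2\theta]$.

\begin{definition}[Sweep]
An ordered trajectory is a \emph{sweep} if $Z(t)=[0,2\pi-U(t)]$ for all $t\ge t_0$.
\end{definition}

An ordered trajectory can fail to be a sweep only by cutting through the disk and leaving a gap to be inspected later. We show that walking around the disk is at least as good. The comparison rests on an elementary inequality, proved in Appendix~\ref{app:ineq}.

\begin{lemma}\label{lem:ineq}
Let $0\le\alpha<\pi/2$, $\ell=\tan\alpha$ and $0<\delta\le\pi/2$. Put
\[
D=\ell+\delta-\sqrt{(\ell+\sin\delta)^2+(1-\cos\delta)^2}.
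\]
Then $(2\pi-2\alpha)D\le\int_0^\delta(x+\sec x-1)\dd x$.
\end{lemma}

\begin{lemma}\label{lem:sweep}
For every ordered trajectory there is a sweep of no greater cost.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is not a sweep, and let $t_E>t_0$ be the first time after $t_0$ at which $Z$ is disconnected. An outing starts at that time, so $Z(t_E)=[0,f]\cup\{f+\delta\}$ with $\delta>0$, and the agent is at $E=u_{f+\delta}$. Let $t_B\in[t_0,t_E)$ be the first time with $f\in W(t_B)$, and put $\alpha=\alpha(t_B)$ and $\ell=\tan\alpha$. Then $Z(t_B)=[0,f]$ and $f\ge2\alpha$, and the agent is at $B=u_f-\ell v_f$.

Replace the part from $B$ to $E$ by the tangent segment from $B$ to $u_f$ followed by the circular arc to $E$. The new trajectory is ordered and has fewer outings. It reaches $E$ by time $t_E+D$, where $D=\ell+\delta-|B-E|\ge0$ is the quantity in Lemma~\ref{lem:ineq}. Directions in $[0,f]$ are unaffected, and those in $[f+\delta,2\pi)$ are delayed by at most $D$.

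Now consider a direction $f+\delta-x$ with $0<x<\delta$. The new trajectory inspects it by time $t_E+D-x$. The old one inspects it after $t_E$, from a point with $\omega\ge f+\delta$, and hence from a window of half-width at least $x$. This forces $\delta\le\pi/2$. It also puts the agent at radius at least $\sec x$, which cannot happen before time $t_E+\sec x-1$. Altogether, $J$ changes by at most
\[
(2\pi-f)D-\int_0^\delta(x+\sec x-1)\dd x ,
\]
which is nonpositive by Lemma~\ref{lem:ineq}. After finitely many replacements we obtain a sweep.
\end{proof}

\section{The Cauchy--Schwarz Inequality Bounds Every Sweep}\label{sec:lower}

Define
\[
P(m)=y'(m)\,u_{-m}+y(m)\,v_{-m},\qquad \lambda(m)=y(m)+y''(m).
\]
By Lemma~\ref{lem:ode}, $\lambda$ is positive and bounded. Since $\frac{\mathrm d}{\mathrm dm}u_{-m}=-v_{-m}$ and $\frac{\mathrm d}{\mathrm dm}v_{-m}=u_{-m}$, we have $P'=\lambda u_{-m}$. Thus
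\begin{equation}\label{eq:P}
|P(m)|=m,\qquad P(m)=\int_0^m\lambda(s)\,u_{-s}\dd s .
\end{equation}

\begin{lemma}\label{lem:lower}
A sweep $\gamma$ with deployment angle $\theta$ satisfies $J(\gamma)\ge F(\theta)$.
\end{lemma}

\begin{proof}
\emph{After time $t_0$.} For $t\ge t_0$ and $0<m<M$, the direction $-m$ is uninspected at time $t$ exactly when $m<U(t)$. By Cauchy--Schwarz, \eqref{eq:P} and Fubini's theorem,
\begin{align*}
\int_{t_0}^L U(t)\dd t
&\ge\int_{t_0}^L P(U(t))\cdot\gamma'(t)\dd t\\
&=\int_0^M\lambda(m)\,u_{-m}\cdot\big(\gamma(T(-m))-A\big)\dd m
\ \ge\ \int_0^M\lambda(m)\dd m-P(M)\cdot A .
\end{align*}
Here $\int_0^M\lambda=y'(M)+\int_0^My$. Also $A=u_{-M}-\tan\theta\,v_{-M}$, so $P(M)\cdot A=y'(M)-y(M)\tan\theta$. The bound is therefore the sum of the last two terms of~\eqref{eq:F}.

\emph{Before time $t_0$.} Since $Z(t_0)=[0,2\theta]$ and $t_0\ge|A|=\sec\theta$,
\[
\int_0^{t_0}U(t)\dd t\ge\int_0^{2\theta}T(\phi)\dd\phi+M\sec\theta .
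\]
Suppose that $\phi,\phi'\in[0,2\theta]$ are inspected at times $s\le s'\le t$, where $t<2$. Then
\[
2\le(u_\phi+u_{\phi'})\cdot\gamma(s)+u_{\phi'}\cdot\big(\gamma(s')-\gamma(s)\big)
\le t\max\Big\{2\cos\frac{\phi-\phi'}2,\ 1\Big\}.
\]
Hence $t\ge1$ and $|\phi-\phi'|\le2\arccos(1/t)$. So on $[0,2\theta]$, each sublevel set of $T$ has measure at most that of the corresponding sublevel set of $\min\{\sec(\phi-\theta),2\}$. It follows that $\int_0^{2\theta}T$ is at least the first term of~\eqref{eq:F}.
\end{proof}

\section{Single-Parameter Minimization and the Optimal Cost}\label{sec:optimum}

It remains to minimize $F$, to show that its minimum is the cost of a trajectory, and to compute that minimum.

\subsection{The Optimal Deployment Angle}

\begin{lemma}\label{lem:angle}
We have $g'>1$, and $g$ has a unique zero $\theta^*$. This zero lies in $(0,\pi/3)$ and minimizes $F$ on $[0,\pi/2)$. On $[0,\pi/3]$ we have $|F'|\le M\sec^2\theta\,|g|$.
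\end{lemma}

\begin{proof}
By~\eqref{eq:psi}, $g'=3+2\psi'(M)>1$. Since $0<\psi<\pi/2$, we have $g(0)<0<g(\pi/3)$. In what follows, $y$, $y'$ and $\psi$ are evaluated at $M$. For $\theta\le\pi/3$, differentiating~\eqref{eq:F} gives
\begin{align*}
F'(\theta)\cos^2\theta&=M\sin\theta-y'\sin2\theta-y\cos2\theta
=M\big(\sin\theta-\cos(2\theta-\psi)\big)\\
&=2M\cos\frac{\pi/2+\psi-\theta}{2}\,\sin\frac g2 .
\end{align*}
The last cosine is positive and $|g|<\pi$. So $F'$ has the sign of $g$ and satisfies the stated bound.

For $\theta\ge\pi/3$, put $c=\cos\theta\le1/2$. The first line acquires the extra term $4c^2-2c$. Using $y'\le M$ and $\cos2\theta\le0$, we get
\[
F'(\theta)\cos^2\theta\ge(1-2c)(M\sin\theta-2c)\ge0.\qedhere
\]
\end{proof}

\subsection{The Case of Equality -- Proof of Theorem~\ref{thm:formula}}

Lemmas~\ref{lem:unfold}, \ref{lem:sweep}, \ref{lem:lower} and~\ref{lem:angle} give $2\pi\Copt\ge F(\theta^*)$. For the converse we follow the direction of $P$. Set $\theta=\theta^*$, and solve the linear equation
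\begin{equation}\label{eq:tau}
\tau'=\tau\cot\psi-1\quad\text{on }[0,M],\qquad\tau(M)=\tan\theta .
\end{equation}
The function $\tau(m)\exp(-\int_0^m\cot\psi)$ is decreasing, and it is positive at $M$. Hence $\tau>0$ throughout, and the curve
\[
X(m)=u_{-m}-\tau(m)\,v_{-m}
\]
satisfies $|X|=\sqrt{1+\tau^2}>1$. Moreover $X(M)=A$, and $X(m)$ inspects the direction $-m$.

Let $\gamma$ follow the segment $OA$ and then $X$ from $m=M$ down to $m=0$, at unit speed. It inspects $\theta+x$ by time $\sec x$ for $|x|\le\theta$, and it inspects $-m$ by time $\sec\theta+\int_m^M|X'|$ for $0\le m\le M$. So $\gamma$ is inspective and
\[
J(\gamma)\le2\int_0^\theta\sec x\dd x+M\sec\theta+\int_0^M m\,|X'(m)|\dd m .
\]
By~\eqref{eq:tau}, the vector $-X'=\tau u_{-m}+(1+\tau')v_{-m}$ is a positive multiple of $P(m)$ for $m>0$. Therefore
\[
m|X'|=-P\cdot X'=\tau y'+(1+\tau')y=(\tau y)'+y .
\]
Integrating, and using $\theta<\pi/3$, we obtain $J(\gamma)\le F(\theta^*)$. \qed

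\medskip
With $m=2\pi x$, the equations for $\psi$ and $\tau$ are the ODE system of~\cite{georgiou}, and $X$ is the curve found there. The condition $g=0$ says that the trajectory leaves $A$ in direction $\pi-\theta$, that is, it reflects off the vertical tangent through $A$.

\subsection{Evaluating the Formula -- Proof of Theorem~\ref{thm:main}}

We approximate $y$ by a function $q$ made of four polynomials, and bound the error by substituting $q$ into the differential equation. With the coefficients $c_k$ of Table~\ref{tab:q}, let
\[
q=z^2\sum_{k=0}^{13}c_kz^{2k},\qquad z=\frac m2,\qquad\text{on }[0,2],
\]
and let
\[
q=\sum_{k=0}^{13}c_kz^k,\qquad z=\frac{m-2.5}{0.5},\ \ \frac{m-3.5}{0.5},\ \ \frac{m-4.6}{0.6},\qquad\text{on }[2,3],\ [3,4],\ [4,5.2],
\]
respectively. Thus $|z|\le1$ on each piece. The $c_k$ are rounded Taylor coefficients, but the proof does not depend on how they were obtained.

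The residual $R=q'^2+q^2-m^2$, where $q'=\mathrm dq/\mathrm dm$, has the form $z^2\sum\rho_kz^{2k}$ on the first piece and $\sum\rho_kz^k$ on the others. Its coefficients are rational numbers, found by multiplying out, and are also listed in the table.

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{4pt}
$\begin{array}{r|rr|rr|rr|rr}
&\multicolumn{2}{c|}{[0,2]}&\multicolumn{2}{c|}{[2,3]}&\multicolumn{2}{c|}{[3,4]}&\multicolumn{2}{c}{[4,5.2]}\\
k&c_k&\rho_k&c_k&\rho_k&c_k&\rho_k&c_k&\rho_k\\\hline
0&20000000000&0&21900990390&2&33292931018&-2&44830946645&0\\
1&-5000000000&0&6027989299&-2&5398628164&-4&6182801974&2\\
2&833333333&-4&-145548859&1&-109661078&-6&-34378551&-4\\
3&-52083333&6&-36636582&-2&22878362&-5&8173708&0\\
4&0&-2&16089180&4&-1267169&-8&-2171772&-6\\
5&-723380&-9&-757634&-7&-937322&-7&509372&-5\\
6&-51670&2&-427465&-11&292019&-11&-78109&9\\
7&20587&-9&15784&-7&-15151&-2&-1027&-8\\
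8&8776&-1&13927&6&-10506&10&4776&-7\\
9&1178&11&877&-20&2219&20&-1485&2\\
10&-247&-9&-471&21&207&-2&214&13\\
11&-156&-6&-105&6&-140&-24&8&-2\\
12&-29&-8&9&6&7&12&-12&-2\\
13&3&3&7&-35&7&81&3&16\\
14&&-192&&23&&20&&5\\
15&&34&&6&&-4&&-1
\end{array}$
\caption{Coefficients of $q$ and of its residual, in units of $10^{-10}$. The $c_k$ are exact. Each $\rho_k$ is given to within one unit, and on each piece $\sum_{k\ge16}|\rho_k|$ is below four units.}
\label{tab:q}
\end{table}

\begin{lemma}\label{lem:error}
On $[0,5.2]$ we have $|q-y|<2.8\cdot10^{-8}$.
\end{lemma}

\begin{proof}
The table shows that $q'\ge0$ on each piece, that $q\ge1.5z^2$ on the first piece, and that $q\ge1.5$ on the others. It also gives $\sum|\rho_k|<4\cdot10^{-8}$ on each piece. Hence $|R|\le\varepsilon q$ with $\varepsilon=\frac83\cdot10^{-8}$. The error $e=q-y$ satisfies
\[
(q'+y')\,e'=R-(q+y)\,e .
\]
So within each piece, $|e|$ is decreasing wherever it exceeds $\varepsilon$. We have $e(0)=0$, and the left and right values of $q$ at $m=2,3,4$ are
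\[
1.5780505062,\ 1.5780505065;\qquad 2.7761728357,\ 2.7761728359;\qquad 3.8602840637,\ 3.8602840638 .
\]
The jumps total $6\cdot10^{-10}$, so $|e|\le\varepsilon+6\cdot10^{-10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We evaluate $F$ at the nearby angle $\theta_1=\pi/2-4\arctan\frac14=0.590881674\ldots$, for which
\[
\tan\theta_1=\tfrac{161}{240},\qquad\sec\theta_1=\tfrac{289}{240},\qquad M_1=2\pi-2\theta_1=5.1014219586\ldots .
\]
Then
\[
F(\theta_1)=2\log\tfrac{15}{8}+\tfrac{289}{240}M_1+\tfrac{161}{240}\,y(M_1)+\int_0^{M_1}y .
\]
To within $10^{-9}$, we have $q(M_1)=4.997781739$, and the integrals of $q$ over $[0,2]$, $[2,3]$, $[3,4]$ and $[4,M_1]$ are
\[
1.155973974,\qquad2.185563238,\qquad3.325616446,\qquad4.880644375 .
\]
With $q$ in place of $y$, the four terms of $F(\theta_1)$ sum to
\[
1.257217319+6.142962275+3.352678583+11.547798033=22.300656210 .
\]
By Lemma~\ref{lem:error}, the substitution changes the value by at most $(M_1+\frac{161}{240})\cdot2.8\cdot10^{-8}$. Including rounding, we get
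\[
|F(\theta_1)-22.30065621|<1.7\cdot10^{-7}.
\]

Next, to within $10^{-6}$, we have $3\theta_1-\pi/2=0.201849$ and $\psi(M_1)=\arccos(y(M_1)/M_1)=0.201916$. So $|g(\theta_1)|<7\cdot10^{-5}$, and Lemma~\ref{lem:angle} gives $|\theta^*-\theta_1|<7\cdot10^{-5}$. Between these two angles $M\sec^2\theta<8$ and $|g|\le|g(\theta_1)|$. By the same lemma,
\[
0\le F(\theta_1)-F(\theta^*)<8\,(7\cdot10^{-5})^2<4\cdot10^{-8}.
\]
Therefore $22.30065600<F(\theta^*)<22.30065638$. Since
\[
2\pi\cdot3.5492596=22.30065577\ldots\qquad\text{and}\qquad2\pi\cdot3.5492597=22.30065639\ldots,
\]
the claim follows from Theorem~\ref{thm:formula}.
\end{proof}

\section{Discussion}

The proof is short because the cost of finishing a sweep is bounded below by an affine function of the agent's position, and a single function $y$ provides this bound for every deployment angle. No family of candidate curves has to be searched. The positivity of $\tau$, which refutes Gluss's conjecture, is immediate once~\eqref{eq:tau} is solved from the deployment point instead of from the final point.

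We have not addressed uniqueness of the optimal trajectory. It would also be interesting to apply the method to partial inspection and to the trade-off between worst-case and average cost studied in~\cite{conley}.

\begin{thebibliography}{99}

\bibitem{bellman}
R.~Bellman. Minimization problem. \emph{Bull. Amer. Math. Soc.}, 62(3):270, 1956.

\bibitem{conley}
J.~Conley and K.~Georgiou. Multi-agent disk inspection. In \emph{SIROCCO 2025}, pages 262--280. Full version: arXiv:2411.15391.

\bibitem{finchwetzel}
S.~R. Finch and J.~E. Wetzel. Lost in a forest. \emph{Amer. Math. Monthly}, 111(8):645--654, 2004.

\bibitem{georgiou}
K.~Georgiou. Optimal average disk-inspection via Fermat's principle. In \emph{STACS 2026}, LIPIcs 364, article 44. Full version: arXiv:2509.06334.

\bibitem{ghomiwenk}
M.~Ghomi and J.~Wenk. Shortest closed curve to inspect a sphere. arXiv:2010.15204, 2020.

\bibitem{gluss}
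B.~Gluss. An alternative solution to the ``lost at sea'' problem. \emph{Naval Res. Logist. Quart.}, 8(1):117--122, 1961.

\bibitem{isbell}
J.~R. Isbell. An optimal search pattern. \emph{Naval Res. Logist. Quart.}, 4(4):357--359, 1957.

\bibitem{joris}
H.~Joris. Le chasseur perdu dans la for\^et. \emph{Elem. Math.}, 35:1--14, 1980. English translation by S.~Finch: arXiv:1910.00615.

\bibitem{temerev}
A.~Temerev. The logarithmic spiral is optimal for shoreline search: a computer-assisted proof. arXiv:2609.24454, 2026.

\bibitem{temerevdoria}
A.~Temerev and A.~Doria. The exact solution of Bellman's lost-in-a-forest problem for the golden gnomon. arXiv:2607.24483, 2026.

\bibitem{treebywang}
D.~Treeby and E.~Wang. Straight-line optimality in Bellman's lost-in-a-forest problem for Euclidean balls. arXiv:2601.21867, 2026.

\end{thebibliography}

\appendix

\section{Proof Omitted from Section~\ref{sec:technical}}\label{app:ode}

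\begin{proof}[Proof of Lemma~\ref{lem:ode}]
By Peano's theorem, $y'=\sqrt{\max\{m^2-y^2,0\}}$ has a solution on $[0,2\pi]$ with $y(0)=0$. It satisfies $0\le y\le m^2/2$. It is unique because the right side is nonincreasing in $y\ge0$.

We have $y<m$ on $(0,2)$. At a first later point with $y=m$ we would need $y'\ge1$, whereas the equation gives $y'=0$. Hence $0<y<m$ for all $m>0$, and $y$ is smooth there. Also $\cos\psi=y/m\le m/2$, so $\psi\to\pi/2$ as $m\to0$. Differentiating $y'^2+y^2=m^2$ and $y=m\cos\psi$ gives the two identities in~\eqref{eq:psi}.
\end{proof}

\section{Proof Omitted from Section~\ref{sec:reduction}}\label{app:ineq}

\begin{proof}[Proof of Lemma~\ref{lem:ineq}]
The square root in $D$ is at least $\ell+\sin\delta\ge\ell+0.6\delta$. Rationalizing and using Taylor bounds for the sine and cosine,
\[
D\le\frac{2\ell(\delta-\sin\delta)+\delta^2-2+2\cos\delta}{2(\ell+0.8\delta)}
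\le\frac{\delta^3}{6}\cdot\frac{\ell+\delta/4}{\ell+0.8\delta}.
\]
Since $\sec x-1\ge x^2/2+5x^4/24$, the integral in the lemma is at least $K\delta^3/6$, where
\[
K=1+\frac3\delta+\frac{\delta^2}4\ge1+3\Big(\frac9{16}\Big)^{1/3}>\pi
\]
by the AM--GM inequality. It therefore suffices to show that $(2\pi-2\alpha)(\ell+\delta/4)\le K(\ell+0.8\delta)$.

Put $\beta=\pi/2-\alpha$, so that $\ell=\cot\beta$. From $\beta\cot\beta\le1-\beta^2/3$ and $\delta\le\pi/2$ we get
\[
2\beta\Big(\ell+\frac\delta4\Big)\le2-\frac{2\beta^2}3+\frac{\pi\beta}4\le2+\frac{3\pi^2}{128}<2.4 .
\]
As $K>\pi$ and $K\delta\ge\delta+3$, we conclude that
\[
(\pi+2\beta)\Big(\ell+\frac\delta4\Big)\le\pi\ell+0.8(\delta+3)\le K(\ell+0.8\delta).\qedhere
\]
\end{proof}

\end{document}
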